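# A short proof of the structure theorem for cut loci, for focal points of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angulo Ardoy and Guijarro classified the points of a cut locus in an $n$-manifold up to a set of Hausdorff dimension $n-3$. Their key step is that the endpoints of minimizing geodesics that are focal of order at least two form a set of dimension at most $n-3$. We replace their case analysis by two short lemmas. The argument works for every order $k$ and gives the sharp bound $n-k-1$, which they conjectured. It covers Finsler cut loci, singular sets of Hamilton–Jacobi equations, and balanced split loci.

## 1. Introduction

All data are $C^\infty$. We write $\dim_H$ for Hausdorff dimension; a negative bound means that the set is empty.

**Previous results.** A Riemannian cut locus is a smooth hypersurface outside a set of dimension at most $n-2$ (Hebda [He], Barden–Le [BL], Itoh–Tanaka [IT1], Mantegazza–Mennucci [MM]). In particular, the endpoints of focal minimizing geodesics form a set of dimension at most $n-2$.

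Angulo Ardoy and Guijarro proved the bound $n-3$ for focal order at least two [AG, Theorem 2.1]. They did so for *balanced split loci*, a class of sets that includes Finsler cut loci and is defined without reference to minimization. They deduced a classification of cut points up to codimension three [AG, Theorem 2.2], and conjectured the bound $n-k-1$ for order $k$ [AG, §2.5]. See also [An, Chapter 3].

Their proof uses Warner's regularity properties and normal form for exponential maps [Wa]. It then divides the focal points of order two into six types according to their 2-jets. I know of no other proof, and of no proof of the conjecture for general $k$.

**What is new.** We prove both theorems and the conjecture. At a focal point there are just two possibilities, distinguished by whether one linear equation is solvable.

- The points where it is not solvable have small image, by one application of Sard's theorem (Lemma 3).
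- Where it is solvable, the exponential map locally misses a ball tangent to the geodesic. This cannot happen for a geodesic arriving at the cut locus (Lemma 4).

No classification of jets and none of Warner's results are needed. We use no result of [AG]. Apart from standard facts on geodesics, recalled in §5, the only substantial input is the following.

**Sard–Federer theorem** [Fe, 3.4.3]. *If $G:W\to\mathbb R^n$ is a $C^\infty$ map on a second countable manifold and $\nu\ge0$ is an integer, then $\dim_H G(\{\operatorname{rank}dG\le\nu\})\le\nu$.*

**Credit for ideas.** Sard's theorem is applied on a hypersurface in [IT1] and [AG]. The balanced condition comes from [IT2] and [AG], and [AG] also contradicts it by approaching through a region that the exponential map misses. The cubic form in Lemma 4 also occurs in the necessary condition for minimizers in [BMN]. The rectifiability argument in §4 is in the spirit of [AAC]. The new steps are the use of a variable hypersurface in Lemma 3, and the observation that every point not covered by that lemma yields a definite quadratic form.

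**A hypothesis left implicit in [AG].** There the geodesics leave the boundary along an inward vector field $\Gamma$. We take $\Gamma$ to be *characteristic*: it has unit length, and its dual covector restricts to a closed 1-form on the boundary. This holds for every cut locus and every Hamilton–Jacobi problem in [AG], and it is explicit in the sequel [AG2]. It is not listed in [AG, §2.1], but the Appendix shows that [AG, Theorem 2.1] is false without it.

## 2. Statements

Let $M$ be a Finsler $n$-manifold without boundary, not necessarily complete. Let $H$ be the dual norm on $T^*M$, and put $E=H^2/2$. Off the zero section, the fibre Hessian $E_{\xi\xi}$ is positive definite. A unit covector $\xi$ at $p$ is dual to the unit vector $X=E_\xi(p,\xi)$, and

$$\eta\cdot X<1=\xi\cdot X\quad\text{for every unit covector }\eta\ne\xi\text{ at }p.\tag{1}$$

A **balanced family** consists of an $n$-manifold $V$, a vector field $r$ on $V$, an immersion $\iota=(F,\xi):V\to\{H=1\}\subset T^*M$, and a subset $Q\subset V$, subject to the three conditions below. We write $R$ for the closure of $\iota(Q)$ and $R_p$ for its fibre over $p$.

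**(a)** The immersion $\iota$ is Lagrangian, and $dF(r)=E_\xi(F,\xi)$.

**(b)** The map $\iota|_Q$ is a homeomorphism onto its image, and $F(Q)$ is dense in $M$.

**(c)** Suppose that $(p_j,\eta_j)\in R$ converges to $(p,\eta)$, that $p_j\neq p$, and that $(p-p_j)/|p-p_j|\to v$ in a chart. Then
$$\eta\cdot v=\max_{\zeta\in R_p}\zeta\cdot v.$$

Condition (c) is the balanced condition. It does not depend on the chart. By (b), every $R_p$ is nonempty.

For a cut locus, $F$ is the normal exponential map, $r$ is the radial field, and $Q$ is the set of minimizing segments. Then $R_p$ consists of the terminal covectors of the minimizing geodesics to $p$. In §5 we check that cut loci, Hamilton–Jacobi problems and balanced split loci all give balanced families.

The **order** of $x\in V$ is $\operatorname{ord}x=\dim\ker d_xF$, and $x$ is **focal** if its order is positive. Orders are at most $n-1$, because $dF(r)\ne0$.

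**Theorem 1.** *For every balanced family and every $k\ge1$,*
$$\dim_H F(\{x\in Q:\operatorname{ord}x\ge k\})\le n-k-1.$$

The bound is sharp for $1\le k\le n-1$. In the product of the round sphere $S^{k+1}$ with $\mathbb R^{n-k-1}$, the cut locus of $(o,0)$ is $\{-o\}\times\mathbb R^{n-k-1}$, and every minimizing geodesic to a point of it has order $k$.

For the classification, assume $\iota(Q)=R$, so that every covector in $R$ has an order. This is automatic for cut loci and Hamilton–Jacobi problems. Put
$$S_0=\{p:\#R_p\ge2\},\qquad S_1=S_0\cup\{p:R_p\text{ contains a focal covector}\}.$$

**Theorem 2.** *Assume $\iota(Q)=R$, and let $S$ be $\overline{S_0}$ or $S_1$. Then $S$ is the disjoint union of the following sets.*

1. *Cleave points: $R_p$ consists of two non-focal covectors. They form a smooth hypersurface.*
2. *Edge points: $R_p$ is a single covector, of order $1$. They form a set of dimension at most $n-2$.*
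3. *Degenerate cleave points: $R_p$ consists of two covectors, one of order $1$ and the other of order at most $1$. They form a set of dimension at most $n-2$.*
4. *Crossing points: all covectors in $R_p$ have order at most $1$, and their affine span has dimension $2$. They form a countably $(n-2)$-rectifiable set.*
5. *A remainder of dimension at most $n-3$.*

## 3. Proof of Theorem 1

**Lemma 3.** *Let $U\subset\mathbb R^n$ be open and $Y$ a finite-dimensional vector space. Let $F:U\to\mathbb R^n$ and $B:U\to Y$ be smooth, and let $1\le k\le n-1$. Let $Z$ be the set of $x\in U$ such that*
$$B(x)=0,\qquad \dim\ker d_xF=k,\qquad d_xB(\ker d_xF)\ne\operatorname{im}d_xB.$$
*Then $\dim_HF(Z)\le n-k-1$.*

*Proof.* The set
$$W=\{(x,P)\in U\times Y^*:\ P(B(x))=0,\ \ P\circ d_xB\ne0\}$$
is a smooth hypersurface. Define $G:W\to\mathbb R^n$ by $G(x,P)=F(x)$.

Given $x\in Z$, choose $P\in Y^*$ that vanishes on $d_xB(\ker d_xF)$ but not on $\operatorname{im}d_xB$. Then $(x,P)\in W$. Since $B(x)=0$,
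$$T_{(x,P)}W=\ker(P\circ d_xB)\times Y^*.$$
The first factor is a hyperplane of $\mathbb R^n$ containing $\ker d_xF$. So $dG$ has rank $n-1-k$ at $(x,P)$. The Sard–Federer theorem applied to $G$ gives the result. ∎

In the next lemma we use arbitrary charts on $V$ and $M$. Subscripts on $F$ and $\xi$ denote derivatives along constant vectors.

**Lemma 4.** *Let $x\in Q$ be focal, and put $K=\ker d_xF$ and $r_0=r(x)$. There is no $e\in K$ such that, at $x$,*
$$F_{ev}=F_{r_0v}\quad\text{for all }v\in K.\tag{2}$$

*Proof.* Suppose there is such an $e$. We may assume $F(x)=0$. Put $\ell=\xi_e(x)$ and $X=d_xF(r_0)$, so that $X$ is dual to $\xi(x)$.

*Step 1: the Hessian of $\ell\cdot F$ is positive on $K$.* The Lagrangian condition says that, identically,
$$\xi_v\cdot F_w=\xi_w\cdot F_v\qquad(v,w\in\mathbb R^n).\tag{3}$$
Hence $\xi_v(x)$ annihilates $\operatorname{im}d_xF$ for every $v\in K$. In particular, $\ell$ does.

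Fix $v\in K\setminus\{0\}$. Differentiate (3), with $w=e$, in the direction $v$. Since $F_v=F_e=0$ at $x$, we get there
$$\ell\cdot F_{vv}=\xi_v\cdot F_{ev}.$$
Differentiating $dF(r)=E_\xi(F,\xi)$ in the direction $v$ gives, at $x$,
$$F_{r_0v}+dF(\partial_vr)=E_{\xi\xi}\,\xi_v.$$
Pair this with $\xi_v$ and use (2). The result is
$$\ell\cdot F_{vv}=\xi_v\cdot F_{r_0v}=E_{\xi\xi}(\xi_v,\xi_v)>0,\tag{4}$$
where $\xi_v\ne0$ because $\iota$ is an immersion. In particular $\ell\ne0$.

*Step 2: near $x$, the map $F$ misses a ball.* The function $\ell\cdot F+C|F|^2$ and its differential vanish at $x$. Its Hessian there is
$$w\mapsto\ell\cdot F_{ww}+2C|F_w|^2.$$
By (4) and compactness of the unit sphere, this is positive definite for large $C$. So $x$ has a neighbourhood $U$ such that $F(U)$ misses the open ball
$$O=\{q:\ \ell\cdot q+C|q|^2<0\}.$$

*Step 3: approach $0$ through the ball.* Since $\ell\cdot X=0$, the point $-tX-t^{3/2}\ell$ lies in $O$ for small $t>0$. As $F(Q)$ is dense, there are $x_j\in Q$ such that
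$$p_j=F(x_j)\in O,\qquad p_j\to0,\qquad -p_j/|p_j|\to X/|X|.$$
After passing to a subsequence, $\xi(x_j)$ converges to a unit covector $\eta$. Condition (c) gives $\eta\cdot X\ge\xi(x)\cdot X$, so $\eta=\xi(x)$ by (1). Thus $\iota(x_j)\to\iota(x)$, and (b) gives $x_j\to x$. For large $j$ we then have $p_j\in F(U)\cap O$, a contradiction. ∎

*Proof of Theorem 1.* It suffices to treat the points of order exactly $k$, for each $1\le k\le n-1$. Near such a point, $n-k$ components of $F$ have independent differentials and can be taken as the first coordinates on $V$. So these points are covered by countably many charts in which
$$F(a,b)=(a,f(a,b)),\qquad (a,b)\in\mathbb R^{n-k}\times\mathbb R^k.$$

In such a chart put $K=\{0\}\times\mathbb R^k$ and $B(x)=d_xF|_K\in\operatorname{Hom}(K,\mathbb R^n)$. The kernel of $dF$ is always contained in $K$. At a point $x$ of order $k$ it therefore equals $K$, and $B(x)=0$. If also $x\in Q$, Lemma 4 says exactly that
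$$d_xB(r(x))\notin d_xB(K).$$
Hence $x$ belongs to the set $Z$ of Lemma 3, and that lemma finishes the proof. ∎

## 4. Proof of Theorem 2

**Points with many covectors.** Let $Z_m$ be the set of $p$ for which the affine span of $R_p$ has dimension at least $m$. It is empty if $m>n$. For $m\le n$ we show that it is countably $(n-m)$-rectifiable.

Work in a chart. For each $p\in Z_m$ choose an affinely independent tuple $\theta(p)=(\eta_0,\dots,\eta_m)$ in $R_p$. The space
$$L_p=\{v:\eta_0\cdot v=\dots=\eta_m\cdot v\}$$
has dimension $n-m$. Choose a coordinate projection $\pi_p:\mathbb R^n\to\mathbb R^{n-m}$ that is injective on $L_p$. There is an integer $j=j(p)$ such that, for $q\in Z_m$,
$$|p-q|+|\theta(p)-\theta(q)|<1/j\quad\Longrightarrow\quad|p-q|\le j\,|\pi_p(p-q)|.$$
Otherwise, a sequence of counterexamples would have a limiting unit direction $v\in\ker\pi_p$. Condition (c), applied to each entry of $\theta$, would give $v\in L_p$, which is impossible.

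Partition $Z_m$ into countably many pieces on which $\pi_p$ and $j(p)$ are constant and $(p,\theta(p))$ varies by less than $1/j$. On each piece the projection has a Lipschitz inverse. This proves the claim.

**One or two non-focal covectors.** Suppose $R_p$ consists of one or two covectors, all non-focal. Near the corresponding points of $Q$, the Lagrangian immersion $\iota$ parametrizes graphs of differentials $du_i$. Normalize them by $u_i(p)=0$. Since $R$ is closed in the unit cosphere bundle, (b) shows that for $q$ near $p$ every element of $R_q$ is one of the $du_i(q)$ and is non-focal.

If there is one covector, a neighbourhood of $p$ therefore misses $S_1$, and $p\notin S$.

If there are two, put $h=u_1-u_2$. As $dh(p)\neq0$, we can choose a small convex coordinate neighbourhood $\Omega$ of $p$ in which $h$ is linear. The sets
$$A_i=\{q\in\Omega:du_i(q)\in R_q\}$$
are closed in $\Omega$ and cover it, and $S\cap\Omega=A_1\cap A_2$.

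We claim that $h(q_1)\le h(q_2)$ whenever $q_1\in A_1$ and $q_2\in A_2$. If not, traverse the segment from $q_2$ to $q_1$. Its direction $v$ satisfies $du_1\cdot v>du_2\cdot v$. So (c) gives two facts about points of the segment:

- no point of $A_2$ is a limit of later points of $A_1$;
- no point of $A_1$ is a limit of earlier points of $A_2$.

By the first fact, there is a first point of $A_1$ strictly after $q_2$. The points before it lie in $A_2$, contradicting the second fact.

Since $p\in A_1\cap A_2$, the claim gives $A_1\subset\{h\le0\}$ and $A_2\subset\{h\ge0\}$. Both inclusions are equalities, because the $A_i$ are closed and cover $\Omega$. Thus $S\cap\Omega=\{h=0\}$ is a smooth hypersurface consisting of cleave points.

**Conclusion.** Let the remainder consist of the points of $S$ that lie in $Z_3$ or carry a covector of order at least $2$. It has dimension at most $n-3$, by Theorem 1 and the rectifiability of $Z_3$. At every other point of $S$, all orders are at most $1$, and the affine span of $R_p$ has dimension $0$, $1$ or $2$.

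- In dimension $0$, the single covector is focal, as shown above. So $p$ is an edge point.
- In dimension $1$, there are exactly two covectors, since by (1) no three unit covectors are collinear. So $p$ is a cleave point or a degenerate cleave point.
- In dimension $2$, $p$ is a crossing point, and it lies in the rectifiable set $Z_2$.

The bounds for edge points and degenerate cleave points are Theorem 1 with $k=1$. ∎

## 5. The geometric cases

Let $\bar M$ be a Finsler manifold. Let $N$ be its boundary or, if it has none, a closed submanifold of positive codimension, possibly a point. Put $M=\bar M\setminus N$.

In the first case let $\Lambda$ consist of the covectors dual to an inward characteristic field $\Gamma$. In the second let $\Lambda$ consist of the unit covectors that annihilate $TN$.

Let $V\subset\Lambda\times(0,\infty)$ be the open set of $(\lambda,t)$ such that the geodesic with initial covector $\lambda$ exists and stays in $M$ during $(0,t]$. Let $\iota(\lambda,t)$ be its covector at time $t$, and let $r=\partial_t$.

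The canonical 1-form restricts to a closed form on $\Lambda$, and the geodesics are not tangent to $N$ at time $0$. So the flow-out $\iota$ is a Lagrangian immersion; this is the Gauss lemma. Together with Hamilton's equations, it gives (a). Also, $\iota$ is injective: one recovers $(\lambda,t)$ by following the geodesic backwards until it meets $N$.

### Cut loci and Hamilton–Jacobi equations

Let
$$u(p)=\min_{y\in N}\{g(y)+d(y,p)\}.$$
For a cut locus, $g=0$. For the Dirichlet problem $H(p,du)=1$, $u|_N=g$, the set $N$ is the boundary, and $g$ is smooth with $|g(y)-g(z)|\le\kappa\,d(y,z)$ for some $\kappa<1$. Then $u$ is the viscosity solution, and $\Gamma$ is the inward unit field whose dual restricts to $dg$.

As usual, we assume completeness so that minimizers exist. Forward completeness suffices if $N$ is compact. Let $Q\subset V$ be the set of minimizing segments. We use these standard facts (see [Li], [LN], [BP]):

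- Every point of $M$ is reached by a minimizer, and every minimizer belongs to $V$.
- The minimizers ending in a compact subset of $M$ form a compact set.
- The set where $u$ is not differentiable is $S_0$, and the cut locus is $S_1$.

Thus $F(Q)=M$, and $\iota|_Q$ is injective and proper. This gives (b) and $\iota(Q)=R$.

To prove (c), take $(q,\eta)\in R$ with $q$ near $p$. Let $z$ be the point at a small fixed distance before $q$ on the corresponding minimizer. Then $u\le u(z)+d(z,\cdot)$, with equality at $q$. The function $d(z,\cdot)$ is smooth near $q$, has differential $\eta$ there, and has uniformly bounded second derivatives. Hence, for $q,q'$ near $p$,
$$u(q')\le u(q)+\eta\cdot(q'-q)+C|q'-q|^2.$$
Apply this at $(p_j,\eta_j)$ with $q'=p$, and at any $(p,\zeta)\in R$ with $q'=p_j$. Adding the two inequalities gives
$$0\le(\eta_j-\zeta)\cdot(p-p_j)+2C|p-p_j|^2.$$
Dividing by $|p-p_j|$ and passing to the limit gives (c).

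So **Theorem 2 gives [AG, Theorem 2.2], and Theorem 1 proves the conjecture of [AG, §2.5].**

### Balanced split loci

Here $N$ is the boundary, and no completeness is needed. We recall the definitions of [AG, §4], with vectors replaced by their duals.

Given a set $S\subset M$ closed in $\bar M$, let $A\subset V$ be the open set of segments that avoid $S$. Put $R=\overline{\iota(A)}$. Then $S$ is a *split locus* if $F:A\to M\setminus S$ is a bijection and $S=\overline{S_0}$. It is *balanced* if (c) holds at every $p\in S$. In [AG] the direction in (c) is that of the short geodesic from $p_j$ to $p$, which gives the same limit up to a positive factor.

Take $Q=\iota^{-1}(R)\supset A$, so that $\overline{\iota(Q)}=R$. Backward geodesics meet the boundary transversally, so the hitting time is continuous and $\iota$ is an embedding. The set $F(A)=M\setminus S$ is dense, because its closure contains $S_0$. This proves (b).

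By invariance of domain, $F|_A$ is a homeomorphism onto $M\setminus S$. So $R_p$ is a single covector for $p\notin S$, and (c) holds at those points too.

So **Theorem 1 with $k=2$ gives [AG, Theorem 2.1].** Theorem 2 also applies to a balanced split locus whenever its statement is meaningful, that is, whenever every covector of $R$ comes from $V$.

## Appendix. The initial field cannot be arbitrary

This example is not used in the proofs. It shows that [AG, Theorem 2.1] fails for a general inward unit field, even on a complete flat manifold with compact boundary.

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and give $\bar M=\mathbb T^2\times[0,\infty)$ the flat metric. Choose a smooth $a:\mathbb T\to(0,\infty)$ with $a''\le a$, and with equality on an interval $I$. For example, convolve $\frac12e^{-|x|}$ with a nonzero smooth nonnegative periodic function that vanishes on $I$. Let $\Gamma$ be the initial unit tangent of the lines
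$$t\mapsto F(x,y,t)=\bigl(x-ta'(x)\cos^2(y/2),\ \ y-ta(x)\sin y,\ \ t\bigr).$$
This family is symmetric under $y\mapsto-y$. Put $\sigma(y)=(\sin y)/y$, with $\sigma(0)=1$, and
$$D=\{(x,y,t):0\le y\le\pi,\ t\ge0,\ ta(x)\sigma(y)\le1\}.$$

*The map $F$ is a homeomorphism from $D$ onto $\mathbb T\times[0,\pi]\times[0,\infty)$.* Its Jacobian is
$$J=\bigl(1-ta''\cos^2(y/2)\bigr)\bigl(1-ta\cos y\bigr)+\tfrac12t^2a'^2\sin^2y.$$
For $0<y<\pi$ we have $\cos y<\cos^2(y/2)<\sigma(y)$. So both brackets are positive on $D$, except where $y=0$ and $ta=1$. The second bracket is $\partial_yF_2$. Hence, for fixed $t$ and $c\in[0,\pi]$, the level set $\{F_2=c\}$ in $D$ is a graph over $x\in\mathbb T$.

For $c>0$, the derivative of $F_1$ along this graph is $J/\partial_yF_2>0$. For $c=0$, the function $F_1$ is nondecreasing by continuity. It is constant on no interval: its derivative is positive where $ta\ne1$, and $F_1=x$ on any interval where $ta\equiv1$. Since $F_1-x$ is periodic, each level set maps bijectively onto its circle. So $F|_D$ is bijective, and it is proper because it preserves $t$.

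*A balanced split locus.* Let $S=F(D\cap\{ta\sigma=1\})$, a closed subset of the plane $y=0$. By the above and symmetry, the segments that avoid $S$ cover its complement exactly once.

At $p=F(x,y,t)\in S$, the limit directions are the unit tangents $X^\pm$ of the lines starting at $(x,\pm y)$. They are distinct when $y>0$, and such points are dense in $S$. So $S$ is a split locus.

If $y=0$, condition (c) is trivial. If $y>0$, then $X^+-X^-$ is a negative multiple of $\partial_y$. Points $p_j\to p$ whose directions tend to $X^+$ eventually lie on the side $y\ge0$. So the vector $v$ in (c) has nonpositive $y$-component, and $(X^+-X^-)\cdot v\ge0$. The case of $X^-$ is symmetric. Thus $S$ is balanced.

*Failure of the bound.* For $x\in I$, both $\partial_xF$ and $\partial_yF$ vanish at $(x,0,1/a(x))$. These points have order $2$, and they lie in $Q$. Their images form a nonconstant curve in $S$, since $a$ is not constant on $I$. This curve has dimension $1>n-3=0$.

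## References

Numbering in [AG] refers to the arXiv version dated 31 August 2009.

[AAC] G. Alberti, L. Ambrosio, P. Cannarsa, *On the singularities of convex functions*, Manuscripta Math. 76 (1992), 421–435.

[AG] P. Angulo Ardoy, L. Guijarro, *Cut and singular loci up to codimension 3*, Ann. Inst. Fourier 61 (2011), 1655–1681; arXiv:0806.2229.

[AG2] P. Angulo Ardoy, L. Guijarro, *Balanced split sets and Hamilton–Jacobi equations*, arXiv:0807.2046.

[An] P. Angulo Ardoy, *Cut and conjugate points of the exponential map, with applications*, thesis, arXiv:1411.3933.

[BL] D. Barden, H. Le, *Some consequences of the nature of the distance function on the cut locus in a Riemannian manifold*, J. London Math. Soc. 56 (1997), 369–383.

[BMN] A. Bressan, M. Mazzola, K. T. Nguyen, *Generic properties of conjugate points in optimal control problems*, arXiv:2404.02080.

[BP] A. Bhowmick, S. Prasad, *On the cut locus of submanifolds of a Finsler manifold*, arXiv:2307.11045.

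[Fe] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[He] J. Hebda, *Parallel translation of curvature along geodesics*, Trans. Amer. Math. Soc. 299 (1987), 559–572.

[IT1] J. Itoh, M. Tanaka, *The dimension of a cut locus on a smooth Riemannian manifold*, Tohoku Math. J. 50 (1998), 571–575.

[IT2] J. Itoh, M. Tanaka, *The Lipschitz continuity of the distance function to the cut locus*, Trans. Amer. Math. Soc. 353 (2001), 21–40.

[Li] P.-L. Lions, *Generalized Solutions of Hamilton–Jacobi Equations*, Pitman, 1982.

[LN] Y. Y. Li, L. Nirenberg, *The distance function to the boundary, Finsler geometry, and the singular set of viscosity solutions of some Hamilton–Jacobi equations*, Comm. Pure Appl. Math. 58 (2005), 85–146.

[MM] C. Mantegazza, A. C. Mennucci, *Hamilton–Jacobi equations and distance functions on Riemannian manifolds*, Appl. Math. Optim. 47 (2003), 1–25.

[Wa] F. W. Warner, *The conjugate locus of a Riemannian manifold*, Amer. J. Math. 87 (1965), 575–604.
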